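\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\rrr}{\mathfrak r}
\newcommand{\qqq}{\mathfrak q}
\newcommand{\sss}{\mathfrak s}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\oB}{\overline{B}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Conjunctive forks in small spaces]{Patterns of conjunctive forks\\ in small probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chv\'atal, Mat\'u\v s and Zw\'ol\v s characterized the patterns of conjunctive forks on $n$ events and realized them in probability spaces with $2^n$ points. We show that $2n^2$ points always suffice and that $(1-o(1))n^2$ points can be necessary. For patterns with $o(n^3/\log n)$ forks, and for patterns defined by weights on pairs, the worst case is $(1+o(1))n^2$. The characterization and the upper bounds extend to patterns that record all conditional independences given one event and the signs of all covariances. The characterization fails for countably many events.
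\end{abstract}

\maketitle

\section{Motivation}

In a probability space $(\Omega,\mathcal F,P)$, an event $B$ with $0<P(B)<1$ \emph{screens off} an event $A$ from an event $C$ if
\[
P(AC|B)=P(A|B)P(C|B),\qquad P(AC|\oB)=P(A|\oB)P(C|\oB).
\]
Following Reichenbach \cite[Chapter 19]{Rei}, the triple $(A,B,C)$ is a \emph{conjunctive fork} if, in addition,
\[
P(A|B)>P(A|\oB),\qquad P(C|B)>P(C|\oB).
\]
Chv\'atal, Mat\'u\v s and Zw\'ol\v s \cite{CMZ} determined which ternary relations on a finite set arise from conjunctive forks, after Chv\'atal and Wu \cite{CW} had done the same for causal betweenness. The construction in \cite{CMZ} places $n$ events in a space with $2^n$ points, which raises a question:
\begin{center}
\fbox{\emph{How many points does a pattern of conjunctive forks require?}}
\end{center}

The pattern depends only on the probabilities of intersections of at most three events. Hence Carath\'eodory's theorem, used as in Koller and Megiddo \cite{KoMe}, reduces $2^n$ to $1+n+\binom n2+\binom n3$. For $3$-wise independent events with prescribed probabilities, Karloff and Mansour \cite{KaMa} proved that this cubic number cannot be lowered. A pattern of forks may also impose cubically many equations. Nevertheless, we prove that the answer is quadratic, and we find it within a factor of $2+o(1)$ in general and asymptotically in two large classes.

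The inequalities in Reichenbach's definition disregard all screening off that involves negative or zero covariances. This suggests a second question:
\begin{center}
\fbox{\emph{What do patterns of screening off look like when all signs are allowed?}}
\end{center}
We answer it too, with the same bound on the number of points.

\section{The main results}

Events $A_i$ ($i\in N$) \emph{fork-represent} a relation $\rrr\subseteq N^3$ if $\rrr$ consists of the triples $(i,j,k)$ for which $(A_i,A_j,A_k)$ is a conjunctive fork. For a fork-representable $\rrr$ on a finite set, let $m(\rrr)$ be the least number of points of a space that contains such events.

We recall the terminology of \cite{CMZ}. A \emph{forkness} is a relation $\rrr$ with
\begin{align}
(i,j,i)\in\rrr&\;\Rightarrow\;(j,i,j)\in\rrr,\notag\\
(i,j,i),(j,k,j)\in\rrr&\;\Rightarrow\;(i,k,i)\in\rrr,\notag\\
(i,j,k)\in\rrr&\;\Rightarrow\;(k,j,i)\in\rrr,\label{flip}\\
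(i,j,k)\in\rrr&\;\Rightarrow\;(i,j,j),(j,k,k),(k,i,i)\in\rrr,\label{lower}\\
(i,j,k),(i,k,j)\in\rrr&\;\Rightarrow\;(j,k,j)\in\rrr.\notag
\end{align}
Writing $i\sim j$ for $(i,j,i)\in\rrr$ gives an equivalence relation on the set $V=\{i\colon (i,i,i)\in\rrr\}$. The forkness is \emph{regular} if replacing entries of its triples by equivalent elements always yields triples of $\rrr$. It then induces a ternary relation on the equivalence classes, its \emph{quotient}. A ternary relation is \emph{solvable} if there are positive numbers $x_{ij}=x_{ji}$ ($i\ne j$) with
\begin{equation}\label{system}
x_{ik}=x_{ij}+x_{jk}
\end{equation}
for all its triples $(i,j,k)$ of distinct elements.

Conversely, given positive numbers $x_{ij}=x_{ji}$ ($i\ne j$), set $x_{ii}=0$ and let $\rrr_x$ consist of all triples in $N^3$ that satisfy \eqref{system}. Let us call such relations \emph{additive}; the betweenness of any metric space is an example. An additive relation is a solvable regular forkness in which $\sim$ is equality.

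\begin{thm}\label{T:upper}
For a ternary relation $\rrr$ on a set of $n\ge2$ elements, the following are equivalent:
\begin{enumerate}
\item[(i)] $\rrr$ is fork representable;
\item[(ii)] $\rrr$ is a regular forkness with a solvable quotient;
\item[(iii)] $\rrr$ is fork representable in a space with at most $2n^2$ points.
\end{enumerate}
If they hold and $\rrr$ has $t$ triples, then
\[
m(\rrr)\le n^2+O\big(n\log n+\sqrt{nt\log n}\,\big).
\]
If $\rrr$ is additive, then $m(\rrr)\le n^2-n+2$.
\end{thm}

The equivalence of (i) and (ii) is \cite[Theorem 1]{CMZ}. We take from there the implication (i)$\Rightarrow$(ii).

\begin{thm}\label{T:lower}
For every large $n$, there is a fork-representable relation $\rrr$ on $n$ elements with
\[
m(\rrr)\ge n^2-O\big(n^{15/8}\log^2 n\big).
\]
It can be chosen to be additive, and it can be chosen to have $O(n^{5/2})$ triples.
\end{thm}

Thus the maximum of $m(\rrr)$ is $(1+o(1))n^2$ over additive relations. The same holds over fork-representable relations with at most $t(n)$ triples, whenever $t(n)/n^{5/2}\to\infty$ and $t(n)=o(n^3/\log n)$.

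Theorem~\ref{T:upper} comes from a more general characterization. Call a family of events $A_i$ ($i\in N$) \emph{reduced} if none has probability $0$ or $1$ and no two are almost surely equal or complementary. Its \emph{signed pattern} is the pair $(\sigma,\sss)$, where $\sigma_{ij}\in\{-1,0,1\}$ is the sign of $P(A_iA_j)-P(A_i)P(A_j)$ for $i\ne j$, and $\sss$ is the set of triples $(i,j,k)$ of distinct elements such that $A_j$ screens off $A_i$ from $A_k$.

\begin{thm}\label{T:signed}
Let $\abs N=n\ge2$, let $\sigma_{ij}=\sigma_{ji}\in\{-1,0,1\}$ for $i\ne j$, and let $\sss$ be a set of $t$ triples of distinct elements of $N$. Then $(\sigma,\sss)$ is the signed pattern of a reduced family if and only if
\begin{enumerate}
\item[(S1)] $(i,j,k)\in\sss$ implies $(k,j,i)\in\sss$;
\item[(S2)] $(i,j,k)\in\sss$ implies $\sigma_{ik}=\sigma_{ij}\sigma_{jk}$;
\item[(S3)] $(i,j,k)\in\sss$ and $\sigma_{ij}=0$ imply $(i,k,j)\in\sss$;
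\item[(S4)] the relation $\{(i,j,k)\in\sss\colon\sigma_{ik}\ne0\}$ is solvable.
\end{enumerate}
In this case, the family can be chosen with all $P(A_i)=1/2$ in a space whose number of points is at most $2n^2$ and at most $n^2+O(n\log n+\sqrt{nt\log n})$.
\end{thm}

In particular, linear programming recognizes signed patterns in polynomial time.

Theorems~\ref{T:upper} and \ref{T:signed} are proved in Section~\ref{S:upper} and Theorem~\ref{T:lower} in Section~\ref{S:lower}. Section~\ref{S:infinite} shows that the ground set must be finite for (ii) to imply (i). Section~\ref{S:remarks} treats typical patterns and says what remains open.

\section{Proof of the upper bounds}\label{S:upper}

\subsection{Screening off in terms of moments}
Given events $A_i$, let $a_i$ be the indicator function of $A_i$ and write
\[
p_i=P(A_i),\qquad \bar a_i=a_i-p_i,\qquad c_{ij}=\Exp\,\bar a_i\bar a_j,\qquad \rho_{ij}=c_{ij}/\sqrt{c_{ii}c_{jj}},
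\]
the last when $0<p_i,p_j<1$. The conditional mean of $\bar a_i$ is $c_{ij}/p_j$ on $A_j$ and $-c_{ij}/(1-p_j)$ off $A_j$. So if $A_j$ screens off $A_i$ from $A_k$, then
\[
\Exp\,a_j\bar a_i\bar a_k=c_{ij}c_{jk}/p_j,\qquad \Exp\,(1-a_j)\bar a_i\bar a_k=c_{ij}c_{jk}/(1-p_j).
\]
Adding these gives Reichenbach's identity $c_{ik}c_{jj}=c_{ij}c_{jk}$. Thus screening off implies
\begin{gather}
\rho_{ik}=\rho_{ij}\rho_{jk},\label{product}\\
\Exp\,a_j\bar a_i\bar a_k=(1-p_j)c_{ik},\qquad \Exp\,(1-a_j)\bar a_i\bar a_k=p_jc_{ik}.\label{third}
\end{gather}

The inequalities defining a fork $(A_i,A_j,A_k)$ say that $c_{ij},c_{jk}>0$. Hence an event of probability $0$ or $1$ lies in no fork, and for other events
\begin{equation}\label{degenerate}
\begin{aligned}
(A_i,A_j,A_j)\text{ is a fork}&\iff\rho_{ij}>0,\\
(A_i,A_j,A_i)\text{ is a fork}&\iff\rho_{ij}=1.
\end{aligned}
\end{equation}

Our constructions use the cube $\{-1,1\}^N$ and the events $A_i=\{\omega\colon\omega_i=1\}$. Write $\chi_L(\omega)=\prod_{i\in L}\omega_i$. The integrals of the $\chi_L$ with $\abs L=1,2,3$ are the \emph{first}, \emph{second} and \emph{third moments} of a measure. Suppose that the first moments of $P$ vanish, so that the second moments are the $\rho_{ij}$. For distinct $i,j,k$, given $\omega_j=\pm1$, the means of $\omega_i$, $\omega_k$ and $\omega_i\omega_k$ are $\pm\rho_{ij}$, $\pm\rho_{jk}$ and $\rho_{ik}\pm\Exp\chi_{\{i,j,k\}}$. Two-valued variables are independent exactly when they are uncorrelated, and so
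\begin{equation}\label{criterion}
A_j\text{ screens off }A_i\text{ from }A_k\iff \rho_{ik}=\rho_{ij}\rho_{jk}\ \text{ and }\ \Exp\chi_{\{i,j,k\}}=0.
\end{equation}

\subsection{The idea of the proof}
As in \cite{CMZ}, we turn a solution of \eqref{system} into small correlations $\gamma^{x_{ij}}$ and destroy unwanted forks by nonzero third moments. Two devices save points. First, a measure invariant under $\omega\mapsto-\omega$ has all its third moments equal to zero. Second, four additional points can make nonzero any chosen set of third moments that involve one given pair.

\subsection{Two lemmas}
A \emph{box} is a triple $(X,Y,Z)$ of pairwise disjoint subsets of $N$. It \emph{covers} the three-element sets that meet each of $X,Y,Z$. Its \emph{corners} are the unions of some of $X,Y,Z$, including the empty union. A corner is \emph{large} if it has more than two elements.

\begin{lem}\label{L:moments}
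For each $n\ge2$ there is $\delta\in(0,1)$ with the following property. Let $\rho_{ij}=\rho_{ji}\in(-\delta,\delta)$ for $i\ne j$, and let $\mathcal B$ be a family of boxes with at most $b$ large corners in all. Then some probability measure on at most $n^2+2n-1+b$ points of $\{-1,1\}^N$ has first moments $0$, second moments $\rho_{ij}$, and nonzero third moments precisely on the sets covered by boxes in $\mathcal B$. If $\mathcal B$ is empty, then $n^2-n+2$ points suffice.
\end{lem}

\begin{proof}
Let $\omega_S$ be the point whose negative coordinates form the set $S$, and let $[S]$ be the unit mass at $\omega_S$. For pairwise disjoint sets $X_1,\dots,X_k$, the signed measure
\[
\mu(X_1,\dots,X_k)=\sum_{F\subseteq\{1,\dots,k\}}(-1)^{\abs F}\Big[\bigcup_{f\in F}X_f\Big]
\]
has
\begin{equation}\label{box}
\int\chi_L\,d\mu(X_1,\dots,X_k)=\prod_{f=1}^k\big(1-(-1)^{\abs{L\cap X_f}}\big).
\end{equation}

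Take a Sylvester--Hadamard matrix of order between $n$ and $2n-2$ and keep $n$ of its columns. Its rows become points $\omega_S$, one of which is $\omega_\emptyset$. The columns are orthogonal, so a random row has zero second moments. Let $\mathcal S_0$ consist of these sets $S$ and all sets with at most two elements. Then $\abs{\mathcal S_0}\le\binom n2+3n-2$.

The second moments of $\sum_{\abs S\le2}[S]$ all have the same value $c$. Add a small positive multiple of $\sum_{\abs S\le2}[S]-c[\emptyset]$ to the distribution of the random row and normalize. This gives a probability measure with zero second moments whose support is $\{\omega_S\colon S\in\mathcal S_0\}$. By \eqref{box}, adding $\frac14\rho_{ij}\,\mu(\{i\},\{j\})$ for each unordered pair $\{i,j\}$ preserves the total mass and makes the second moments $\rho_{ij}$. Choose $\delta$ so that this also preserves positivity whenever all $\abs{\rho_{ij}}<\delta$.

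Let $\mathcal S$ be $\mathcal S_0$ together with all corners of the boxes in $\mathcal B$, and let $\Omega=\{\pm\omega_S\colon S\in\mathcal S\}$. The conditions $\abs{\rho_{ij}}<\delta$ are open. So we can mix in a small multiple of the uniform measure on $\Omega$ and compensate for its second moments in the preceding step. Averaging with the image under $\omega\mapsto-\omega$, we get a probability measure that is positive on $\Omega$ and has second moments $\rho_{ij}$ and zero first and third moments. Now add $\varepsilon\sum_{(X,Y,Z)\in\mathcal B}\mu(X,Y,Z)$, with $\varepsilon>0$ small enough to keep the measure positive. By \eqref{box}, the total mass and the first and second moments are unchanged, and the third moment on $L$ becomes $8\varepsilon$ times the number of boxes covering $L$.

Consider the span of the functions $\chi_L$ with $\abs L\le3$, restricted to $\Omega$. Those with $\abs L$ even contribute at most $1+\binom n2$ to its dimension. The others are odd functions, determined by their values at the points $\omega_S$, and so they contribute at most $\abs{\mathcal S}\le\abs{\mathcal S_0}+b$. The dimension is therefore at most $n^2+2n-1+b$. Since the span contains the constants, Carath\'eodory's theorem gives a probability measure with the same moments on at most this many points.

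If $\mathcal B$ is empty, apply Carath\'eodory's theorem to the $1+\binom n2$ even functions alone, and then symmetrize.
\end{proof}

\begin{lem}\label{L:cover}
Let $\mathcal T$ be a family of at most $t$ three-element subsets of $N$. The three-element sets outside $\mathcal T$, and no others, can be covered
\begin{enumerate}
\item[(a)] by boxes with at most $(n-1)^2$ large corners in all;
\item[(b)] by $O(n\log n+\sqrt{nt\log n})$ boxes.
\end{enumerate}
\end{lem}

\begin{proof}
For distinct $i,j$, let $B_{ij}$ be the box $(\{i\},\{j\},Z)$, where $Z$ consists of all $k\ne i,j$ with $\{i,j,k\}\notin\mathcal T$. It has at most four large corners. Split $N$ into two parts whose sizes differ by at most one. Every three-element set contains one of the $\lfloor(n-1)^2/4\rfloor$ pairs that lie inside a part. The boxes of these pairs prove (a).

For (b) we adapt a random covering of Alon \cite{Alon}. Fix $i$ and consider the graph on $N\setminus\{i\}$ whose edges are the pairs $\{j,k\}$ with $\{i,j,k\}\in\mathcal T$. Let $t_i$ be its number of edges, and put $d=1+\lceil\sqrt{t_i/\ln n}\,\rceil$. Take $B_{ij}$ for each of the at most $2t_i/d$ vertices $j$ of degree at least $d$.

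Next, put each vertex in a set $Y$ independently with probability $1/(d+1)$, and let $Z$ consist of the vertices outside $Y$ that have no neighbour in $Y$. The box $(\{i\},Y,Z)$ covers no member of $\mathcal T$. If $j,k$ are nonadjacent and $k$ has degree less than $d$, then it covers $\{i,j,k\}$ with probability at least
\[
\frac1{d+1}\Big(1-\frac1{d+1}\Big)^{d}\ge\frac1{e(d+1)}.
\]
Hence some $\lceil2e(d+1)\ln n\rceil$ such boxes cover all these sets. We have used $O(\log n+\sqrt{t_i\log n})$ boxes. Summing over $i$, with $\sum t_i\le3t$ and the Cauchy--Schwarz inequality, gives (b).
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{T:signed}]
In a reduced family, $\abs{\rho_{ij}}<1$ for $i\ne j$. Condition (S1) is clear. Identity \eqref{product} gives (S2), and it gives (S4) with $x_{ij}=-\ln\abs{\rho_{ij}}$ on the pairs with $\sigma_{ij}\ne0$. Under the hypotheses of (S3), $a_i$ is independent of $a_j$ and conditionally independent of $a_k$ given $a_j$. So it is independent of the pair $(a_j,a_k)$, and $(i,k,j)\in\sss$.

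Conversely, assume (S1)--(S4). Take a solution $x$ from (S4) and set $\rho_{ij}=\sigma_{ij}\gamma^{x_{ij}}$, with $\gamma>0$ so small that all $\abs{\rho_{ij}}<\delta$. By (S2) and (S4), equation \eqref{product} holds for all $(i,j,k)\in\sss$. Let $\mathcal T$ be the family of sets $\{i,j,k\}$ with $(i,j,k)\in\sss$. Lemmas~\ref{L:moments} and \ref{L:cover} give a measure with first moments $0$ and second moments $\rho_{ij}$ whose third moments vanish precisely on $\mathcal T$. With Lemma~\ref{L:cover}(a), it has at most $n^2+2n-1+(n-1)^2=2n^2$ points. Lemma~\ref{L:cover}(b) gives the other bound.

The events $A_i$ form a reduced family with the signs $\sigma_{ij}$. By \eqref{criterion}, it remains to show that if $\{i,j,k\}\in\mathcal T$ and $\rho_{ik}=\rho_{ij}\rho_{jk}$, then $(i,j,k)\in\sss$. Suppose not. By (S1) and the symmetry between $i$ and $k$, we may assume $(i,k,j)\in\sss$. Then $\rho_{ik}=\rho_{ij}\rho_{jk}=\rho_{ik}\rho_{jk}^2$, so $\sigma_{ik}=0$. Applied to $(i,k,j)$, condition (S3) yields $(i,j,k)\in\sss$, a contradiction.
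\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
Assume (ii), and let $\qqq$ be the quotient. By two applications of \eqref{lower}, all entries of triples in $\rrr$ lie in $V$. So a representation of $\qqq$ gives one of $\rrr$ in the same space: assign to each element of $V$ the event of its class, and to all other elements the empty event. If there is at most one class, two points suffice for $\qqq$.

Otherwise, for distinct classes $I,J$, let $\sigma_{IJ}=1$ if $(I,J,J)\in\qqq$, and let $\sigma_{IJ}=0$ if not. This is symmetric by \eqref{lower}. Let $\sss$ consist of the triples in $\qqq$ with distinct entries. By \eqref{lower}, all three signs in each of them are $1$, so (S1)--(S4) hold. The events given by Theorem~\ref{T:signed} have $\sss$ as their set of forks with distinct indices. The relation $\qqq$ contains every $(I,I,I)$ and no $(I,J,I)$ with $I\ne J$. By \eqref{flip} and \eqref{degenerate}, the forks with repeated indices therefore agree with $\qqq$ as well. This proves (iii) and the bound in terms of $t$. Clearly (iii) implies (i).

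For $\rrr=\rrr_x$, apply Lemma~\ref{L:moments} with $\rho_{ij}=\gamma^{x_{ij}}$ and no boxes, and use \eqref{degenerate} and \eqref{criterion}.
\end{proof}

\section{Proof of the lower bound}\label{S:lower}

Throughout this section $n$ is large, and all implied constants are absolute.

\subsection{The idea of the proof}
Suppose that one event $A_o$ screens off almost all pairs of the others, and that the covariances of these pairs have very different orders of magnitude. By \eqref{third}, the functions $\bar a_i\bar a_k$ should then be linearly independent both on $A_o$ and on its complement. This would force about $n^2/2$ points on each side.

The difficulty is that the probabilities $p_i$ are not prescribed, as they are in \cite{KaMa}. They are $n$ free parameters and might be chosen to cancel the differences in magnitude. We therefore add further forks which ensure that, in a small space, all the relevant $p_i$ are rational functions of $o(n)$ of them. So few parameters can cancel only a few orders of magnitude.

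\subsection{The relation}
Put $q=\lfloor n^{1/8}\rfloor$, $g=q^6$ and $h=q^2+1$. The ground set $N$ is the disjoint union of
\begin{itemize}
\item sets $J_1,\dots,J_q,K_1,\dots,K_q$ of $g$ elements each;
\item elements $o_s,u_s^0,u_s^1$ ($1\le s\le h$) and $w_s$ ($1\le s\le h+1$);
\item a set $M$ of the remaining $n-O(n^{7/8})$ elements.
\end{itemize}
Split $M$ into parts $M_1,\dots,M_{h-1}$ whose sizes differ by at most one.

Number the pairs $(J_\alpha,K_\beta)$ by $s=1,\dots,h-1$. For the $s$th pair, form a list $L_s$ consisting of $w_s$, then all elements of $J_\alpha$ and $K_\beta$ in alternation, starting in $J_\alpha$, and finally $w_{s+1}$. The list $L_h$ consists of $w_h$, the elements of $M$, and $w_{h+1}$. Entries other than the first and the last are \emph{inner}. Let $G_s$ be the set of unordered pairs of nonconsecutive inner entries of $L_s$, where for $s<h$ we keep only the pairs that meet both $J_\alpha$ and $K_\beta$. Consider the following triples:
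\begin{enumerate}
\item[(T1)] $(\ell,o_s,u)$, $(\ell,u,\ell')$ and $(o_s,\ell,\ell')$, where $\ell'$ immediately follows $\ell$ in $L_s$, and $u$ is $u_s^0$ or $u_s^1$ according as the position of $\ell$ is even or odd;
\item[(T2)] $(w_{s+1},o_s,o_{s+1})$ for $s<h$;
\item[(T3)] $(j,o_s,k)$ for $s\le h$ and $\{j,k\}\in G_s$;
\item[(T4)] $(j,i,k)$ for $s<h$, $\{j,k\}\in G_s$ and $i\in M_s$.
\end{enumerate}

Their equations \eqref{system} have a positive solution $x$. Give the value $1$ to $\{o_1,w_1\}$, to all $\{o_s,o_{s+1}\}$, and to the pairs $\{o_s,u\}$ and $\{u,\ell'\}$ in (T1). Moving along the lists, use (T1) to define $x_{\ell u}$, $x_{\ell\ell'}$ and $x_{o_s\ell'}$ in turn from $x_{o_s\ell}$, and use (T2) to pass to the next list. Then use (T3) to define $x$ on each $G_s$. To satisfy (T4), put $x_{ij}=x_{o_sj}$ for $i\in M_s$ and inner entries $j$ of $L_s$. No pair is assigned twice, thanks to the parity rule and to the fact that a pair from $J_\alpha\times K_\beta$ occurs in only one list. Give all remaining pairs the value $1$.

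Let $\rrr$ be either the additive relation $\rrr_x$, or its subset formed by the triples (T1)--(T4), their reversals, and all triples $(i,i,j)$ and $(i,j,j)$. The subset has $O(n^2+ng^2)=O(n^{5/2})$ triples. Both are solvable regular forknesses in which $\sim$ is equality, so both are fork representable.

Fix events $A_i$ that represent $\rrr$ in a space $\Omega$. We may assume $\abs\Omega\le n^2$. By \eqref{degenerate}, $0<\rho_{ij}<1$ for $i\ne j$. By \eqref{product}, the positive numbers $y_{ij}=-\ln\rho_{ij}$ satisfy \eqref{system} on (T1)--(T4). For each entry $j$ of $L_s$, write $z_{s,j}=y_{o_sj}$. Then (T3) gives
\begin{equation}\label{cov}
c_{jk}=\sqrt{p_j(1-p_j)p_k(1-p_k)}\;e^{-z_{s,j}-z_{s,k}}\qquad\text{for }\{j,k\}\in G_s.
\end{equation}
Read the numbers $z_{s,j}$ for the inner entries $j$ of $L_1,\dots,L_h$ in order. This gives a sequence of at most $3n$ numbers, which we call the \emph{terms}.

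\begin{lem}\label{L:growth}
Each term is at least twice the preceding one, and the fourth term exceeds $1/12$.
\end{lem}

\begin{proof}
By (T1), $z_{s,\ell'}=z_{s,\ell}+y_{\ell\ell'}\ge z_{s,\ell}+y_{\ell u}\ge2z_{s,\ell}$. By (T2), $z_{s+1,w_{s+1}}\ge z_{s,w_{s+1}}$. This proves the first claim.

Let $j$ and $k$ be the first and fourth inner entries of $L_1$, so that $\{j,k\}\in G_1$ and $y_{jk}\le2z_{1,k}$. Choose $i,i'\in M_1$ with $\{i,i'\}\in G_h$. By (T4), $y_{ij},y_{i'j}\le y_{jk}$. By (T3) and the first claim, $y_{ii'}\ge8y_{jk}$. Write $\rho=\rho_{jk}$ and $\xi_v=\bar a_v/\sqrt{c_{vv}}$. The Cauchy--Schwarz inequality gives
\[
2\rho\le\Exp\,\xi_j(\xi_i+\xi_{i'})\le\sqrt{2+2\rho^8}.
\]
Thus $0\le1-2\rho^2+\rho^8=(1-\rho^2)(1-\rho^2-\rho^4-\rho^6)$. As $\rho<1$, we get $\rho^6\le1/3$, whence $2z_{1,k}\ge y_{jk}>1/6$.
\end{proof}

\subsection{Simple numbers}
Let $R$ be a set of $r$ real numbers. Call a number \emph{$(R,d)$-simple} if it equals $Q(R)/Q'(R)$, where $Q,Q'$ are integer polynomials in $r$ variables, each of degree at most $d$ and with coefficients whose absolute values sum to at most $2^d$.

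Negatives and reciprocals of $(R,d)$-simple numbers are $(R,d)$-simple, and $1-\gamma$ is $(R,d+1)$-simple when $\gamma$ is $(R,d)$-simple. Clearing denominators shows that a sum or product of $k$ such numbers is $(R,k(d+1))$-simple, and that a $k\times k$ determinant with such entries is $(R,k^2(d+1))$-simple. By Cramer's rule, it follows that
\begin{equation}\label{cramer}
\parbox{0.8\textwidth}{if functions on a subset $\Omega'$ of $\Omega$ have $(R,d)$-simple values and their number exceeds $\abs{\Omega'}$, then they satisfy a nontrivial linear relation with $(R,n^4(d+1))$-simple coefficients.}
\end{equation}

The next lemma is a pigeonhole argument in the style of Siegel's lemma. It plays the role of the classical fact that transcendence degree bounds the rank of a valuation.

\begin{lem}\label{L:scales}
If $\theta_1,\dots,\theta_k$ are $(R,d)$-simple, $\ln\abs{\theta_1}\ge1$, and $\ln\abs{\theta_{f+1}}\ge2\ln\abs{\theta_f}$ for all $f<k$, then $2^k\le(kd+1)^{r+2}$.
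\end{lem}

\begin{proof}
Write $\theta_f=Q_f(R)/Q'_f(R)$. For $F\subseteq\{1,\dots,k\}$, put
\[
W_F=\prod_{f\in F}Q_f\prod_{f\notin F}Q'_f .
\]
The $2^k$ sums $\sum_{f\in F}\ln\abs{\theta_f}$ differ pairwise by at least $1$. So, in increasing order, each of the positive numbers $\abs{W_F(R)}$ exceeds the sum of the earlier ones. Consequently the $2^{2^k}$ sums of subfamilies of the polynomials $W_F$ take distinct values at $R$, and hence are distinct polynomials. Each has degree at most $kd$ and integer coefficients of absolute value at most $2^{k+kd}$. Counting such polynomials gives
\[
2^k\le(kd+k+2)(kd+1)^r\le(kd+1)^{r+2}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:mark}
For every set $R$ of $r\ge1$ real numbers, one can mark $O(r\log n)$ terms so that the following holds for every $s$. Let $G\subseteq G_s$ be such that $z_{s,j}$ is unmarked and $p_j$ is $(R,n^{13})$-simple for every $j$ occurring in $G$. If
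\[
\sum_{\{j,k\}\in G}\gamma_{jk}c_{jk}=0
\]
with $(R,n^{13})$-simple coefficients $\gamma_{jk}$, then all $\gamma_{jk}$ are zero.
\end{lem}

\begin{proof}
Mark all terms smaller than $16\ln n$. By Lemma~\ref{L:growth}, there are $O(\log n)$ of them. Among the other terms, mark $z$ if some $(R,n^{14})$-simple $\theta$ has
\begin{equation}\label{witness}
z/4\le\ln\abs\theta\le4z.
\end{equation}
Take every fifth term marked for this reason. Each is at least $32$ times the previous one, so their numbers $\theta$ satisfy the hypotheses of Lemma~\ref{L:scales}. As there are at most $3n$ terms, that lemma bounds the number taken by $(r+2)\log_2(3n^{15}+1)$. So $O(r\log n)$ terms are marked.

Suppose that not all $\gamma_{jk}$ vanish. The sum has fewer than $n^2$ summands, and all $c_{jk}$ are positive. Its two largest summands in absolute value, indexed by $\{j,k\}$ and $\{j',k'\}$, are therefore nonzero and within a factor $n^2$ of each other. Put
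\[
\theta=\frac{\gamma_{jk}^2\;p_j(1-p_j)\,p_k(1-p_k)}{\gamma_{j'k'}^2\;p_{j'}(1-p_{j'})\,p_{k'}(1-p_{k'})},
\qquad
\Delta=z_{s,j}+z_{s,k}-z_{s,j'}-z_{s,k'}.
\]
The number $\theta$ is $(R,n^{14})$-simple, and \eqref{cov} gives $\abs{\ln\theta-2\Delta}\le4\ln n$.

Let $z$ be the largest term that does not cancel in $\Delta$. By Lemma~\ref{L:growth}, $z/4\le\abs\Delta\le3z/2$. Since $z$ is unmarked, $4\ln n\le z/4$. Hence $z/4\le\abs{\ln\theta}\le13z/4$, so $\theta$ or $1/\theta$ satisfies \eqref{witness}. Then $z$ is marked, a contradiction.
\end{proof}

\subsection{The proof}

\begin{lem}\label{L:few}
There is a nonempty set $R$ of $O(n^{7/8}\log n)$ real numbers such that $p_i$ is $(R,n^8)$-simple for all $i\in M$.
\end{lem}

\begin{proof}
Let $R_0$ be the set of all $p_j$ with $j$ in one of the sets $J_\alpha$, $K_\beta$. For each $s<h$, choose $M_s'\subseteq M_s$ maximal subject to two conditions: $\abs{M'_s}\le q^5$, and the numbers $1-p_i$ ($i\in M_s'$) satisfy no nontrivial linear relation with $(R_0,n^5)$-simple coefficients. Let $R_1$ be $R_0$ together with the $p_i$ for all $i$ in all the sets $M_s'$. Then $\abs{R_1}\le3q^7$.

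Mark terms by Lemma~\ref{L:mark} applied to $R_1$. Call $s<h$ \emph{spoiled} if at least $g/2$ of the terms $z_{s,j}$ are marked. The number of spoiled indices is $O(q^7\log n/g)=O(q\log n)$.

We claim that $\abs{M_s'}<q^5$ if $s$ is not spoiled. Let $G$ consist of the pairs in $G_s$ both of whose terms are unmarked, so that $\abs G\ge g^2/4-2g\ge g^2/5$. If $\abs{M'_s}=q^5$, then the functions
\[
a_i\bar a_j\bar a_k\qquad(i\in M'_s,\ \{j,k\}\in G)
\]
number at least $q^{17}/5>n^2\ge\abs\Omega$. Their values are $(R_0,6)$-simple. By \eqref{cramer}, they satisfy a nontrivial linear relation with $(R_0,n^5)$-simple coefficients $\gamma_{ijk}$. Taking expectations, we obtain from (T4) and \eqref{third}
\[
\sum_{\{j,k\}\in G}\Big(\sum_{i\in M_s'}\gamma_{ijk}(1-p_i)\Big)c_{jk}=0 .
\]
The inner sums are $(R_1,n^7)$-simple, so they vanish by Lemma~\ref{L:mark}. By the choice of $M_s'$, all $\gamma_{ijk}$ vanish. This contradiction proves the claim.

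Now let $s$ be unspoiled and $i\in M_s\setminus M_s'$. By the claim and maximality, the numbers $1-p_{i'}$ with $i'\in M_s'\cup\{i\}$ satisfy a nontrivial linear relation with $(R_0,n^5)$-simple coefficients. The coefficient of $1-p_i$ cannot be zero. Solving for $p_i$ shows that it is $(R_1,n^8)$-simple.

Finally, let $R$ be $R_1$ together with all $p_i$ for $i\in M_s$ and $s$ spoiled. Its size is $O(q^7+q\log n\cdot n/q^2)=O(n^{7/8}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Take $R$ from Lemma~\ref{L:few}, and mark $O(n^{7/8}\log^2n)$ terms by Lemma~\ref{L:mark} applied to $R$. Let $G$ consist of the pairs in $G_h$ both of whose terms are unmarked. Then
\[
\abs G\ge n^2/2-O(n^{15/8}\log^2n).
\]
Let $\Omega'$ be $A_{o_h}$ or its complement, and suppose that $\abs{\Omega'}<\abs G$. The functions $\bar a_j\bar a_k$ with $\{j,k\}\in G$ have $(R,2n^8+4)$-simple values. By \eqref{cramer}, there are $(R,n^{13})$-simple numbers $\gamma_{jk}$, not all zero, with $\sum\gamma_{jk}\bar a_j\bar a_k=0$ on $\Omega'$. Integrating over $\Omega'$ and using (T3) and \eqref{third}, we get
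\[
\big(1-P(\Omega')\big)\sum_{\{j,k\}\in G}\gamma_{jk}c_{jk}=0 .
\]
As $P(\Omega')<1$, this contradicts Lemma~\ref{L:mark}. So $A_{o_h}$ and its complement each have at least $\abs G$ points, and $\abs\Omega\ge2\abs G$.
\end{proof}

\section{Infinite ground sets}\label{S:infinite}

Condition (ii) of Theorem~\ref{T:upper} does not imply (i) on countable sets. Let $N=\{v,w,1,2,3,\dots\}$. Put $x_{vi}=x_{wi}=1$ for all positive integers $i$, and give all other pairs the value $2$. The additive relation $\rrr_x$ satisfies (ii). For distinct positive integers $i,j$, it contains $(v,i,w)$, $(i,v,j)$ and $(i,w,j)$.

In a representation, the correlations of distinct events lie in $(0,1)$ by \eqref{degenerate}. By \eqref{product}, $\rho_{vi}\rho_{vj}=\rho_{wi}\rho_{wj}$ for all $i\ne j$, which forces $\rho_{vi}=\rho_{wi}$. Since $\rho_{vi}\rho_{wi}=\rho_{vw}$, all these numbers have a common value $\rho<1$, and $\rho_{vw}=\rho_{ij}=\rho^2$. With $\xi_i=\bar a_i/\sqrt{c_{ii}}$, apply the Cauchy--Schwarz inequality to $\xi_v+\xi_w$ and $(\xi_1+\dots+\xi_k)/k$:
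\[
4\rho^2\le(2+2\rho^2)\Big(\rho^2+\frac{1-\rho^2}k\Big).
\]
Letting $k\to\infty$ gives $\rho\ge1$. Hence $\rrr_x$ is not fork representable, although each of its finite restrictions is.

\section{Concluding remarks}\label{S:remarks}

1. We have not determined the leading constant for all relations. Theorems~\ref{T:upper} and \ref{T:lower} place the maximum of $m(\rrr)$ between $(1-o(1))n^2$ and $2n^2$. Only nonadditive relations with at least a constant times $n^3/\log n$ triples could raise the constant above $1$. Whether they do is open.

\smallskip

2. Quadratic size is typical. Start with $\rrr_x$ for $x_{ij}=\abs{i-j}$, and delete any set of triples with distinct entries that is closed under reversal. This yields $2^{\binom n3}$ fork-representable relations. On $m\le n^2$ points, there are $2^{nm}$ choices of events. Once they are chosen, the pattern is determined by the signs of $3n^3$ polynomials of degree at most two in the point masses. Now $s$ polynomials of degree at most $d$ in $m$ variables, with $s\ge m\ge2$, have at most $(50ds/m)^m$ sign patterns \cite[Theorem 6.2.1]{Mat}. So at most $2^{m(n+O(\log n))}$ relations arise. Consequently, for each $\varepsilon>0$, almost all fork-representable relations have $m(\rrr)>(1/6-\varepsilon)n^2$.

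\smallskip

3. A question recorded at the end of \cite{CMZ} asks about order structure on the admissible relations. The fork-representable relations on a finite set $N$ form a lattice under inclusion, because they include $N^3$ and are closed under intersection. Indeed, the implications that define a regular forkness survive intersection. If $\rho'$ and $\rho''$ are the correlations in representations of the two relations, then the numbers $-\ln(\rho'_{ij}\rho''_{ij})$ solve the quotient of the intersection.

\smallskip

4. Signs were added to patterns of conditional independence among Gaussian variables in the oriented gaussoids of \cite{BDKS}. The tractability in Theorem~\ref{T:signed} contrasts with the general situation: for arbitrary discrete variables and conditioning sets, the implication problem for conditional independence is undecidable \cite{KY,Li}.

\end{document}
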